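# Sharp pole shifting in the random phase approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carvalho Corso, Dupuy and Friesecke proved that, below the ionization threshold, the random phase approximation (RPA) never moves the poles of the density-density response function backward. We sharpen this under the same hypotheses. Each of these poles moves strictly forward, and its square increases by at most $4\pi\|\rho\|_\infty$; this constant is optimal for every particle number $N$. The forward shift extends to all frequencies and is strict almost everywhere on the absolutely continuous spectrum. The total shift below frequency $\Lambda$ is $\frac{2N}{\pi}\sqrt{2\Lambda}+2E_{\rm xc}^{\rm RPA}+o(1)$, where $E_{\rm xc}^{\rm RPA}$ is the RPA exchange-correlation energy.

## 1. Setting and previous results

Let
$$H=-\tfrac12\Delta+\sum_{j=1}^N v(x_j)+\sum_{i<j}w(x_i-x_j)\qquad\text{on }\mathcal H=\textstyle\bigwedge^N L^2(\mathbb R^3),$$
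where $v,w\in L^2+L^\infty$ are real and $w$ is even. As in [1], we assume only that **the ground state energy $E_0$ is a simple isolated eigenvalue and the ground state density $\rho$ is bounded**.

We also allow $v$ to contain a trap, meaning an additional nonnegative term in $L^1_{\rm loc}$. Then $H$ is defined by its quadratic form. In all cases the form domain lies in $H^1(\mathbb R^{3N})$, and the normalized ground state $\Psi_0$ can be taken real.

Put
$$B^*f=(1-|\Psi_0\rangle\langle\Psi_0|)\sum_j f(x_j)\Psi_0 .$$
Because $\rho\in L^1\cap L^\infty$, this is the adjoint of a bounded operator $B:\mathcal H\to L^1\cap L^2$ [1, §2]. Let $F$ be convolution with $1/|x|$. For $t\ge0$, the reference and RPA response functions are defined by
$$\chi_0(t)=-2B\sin\big(t(H-E_0)\big)B^*,\qquad \chi^{\rm RPA}(t)=\chi_0(t)+\int_0^t\chi_0(t-s)F\chi^{\rm RPA}(s)\,ds .$$
This Dyson equation has a unique strongly continuous solution with values in $\mathcal B(L^2+L^\infty,L^1\cap L^2)$ [1, Theorem 1.1]. We write $\widehat\chi(z)=\int_0^\infty e^{izt}\chi(t)\,dt$.

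Let $\mathcal K\subset\Psi_0^\perp$ be the closed span of the vectors $e^{itH}B^*f$, $t\in\mathbb R$. It reduces $H$, and $B$ vanishes on $\mathcal K^\perp$. Set
$$A=(H-E_0)|_{\mathcal K},\qquad \gamma=\inf\sigma(A)>0,\qquad \Sigma=\inf\sigma_{\rm ess}(A)\in(0,\infty].$$
Thus $\Sigma$ is at least the ionization threshold $\Omega=\inf\sigma_{\rm ess}(H)-E_0$. For $\omega<\Sigma$, let $\mathcal N_0(\omega)$ and $\mathcal N_{\rm RPA}(\omega)$ count the poles of $\widehat{\chi_0}$ and $\widehat{\chi^{\rm RPA}}$ in $(0,\omega)$, each with the rank of its residue.

**Previous results.**

* The main theorem of Carvalho Corso, Dupuy and Friesecke [1, Theorem 1.2] gives the meromorphic continuation of $\widehat{\chi^{\rm RPA}}$ across $(-\Omega,\Omega)$ and the forward shift
$$\mathcal N_{\rm RPA}(\omega)\le\mathcal N_0(\omega)\qquad(0<\omega<\Omega).\tag{1}$$
* Carvalho Corso [2] represented the solution, for general adiabatic kernels, through the Casida operator $C=A^2+2A^{1/2}B^*FBA^{1/2}$, defined as a form sum. He showed that the RPA does not change the maximal domain of meromorphy.
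* Dupuy, Letournel and Levitt [3] constructed resonances above the threshold for weak interaction.
* Dupuy and Thicke [4] proved that the RPA correlation energy is finite when $w=0$. Its relation to frequency shifts, the "plasmon formula", is classical for the electron gas and in finite bases [5, 6].

To my knowledge, strictness in (1), an optimal bound on the shift, a version of (1) in the continuum, and the size of the total shift have not been established before.

## 2. New results

List the poles of $\widehat{\chi_0}$ in $(0,\Sigma)$ as $\omega_1\le\omega_2\le\cdots$, repeated according to rank. List those of $\widehat{\chi^{\rm RPA}}$ in the same way as $\tilde\omega_1\le\tilde\omega_2\le\cdots$. If a list is finite, continue it with the value $\Sigma$. Let
$$\omega_p^2=4\pi\|\rho\|_\infty$$
be the squared plasma frequency at the maximal density.

**Theorem A (strict, optimal two-sided shift).** For every $n$ with $\omega_n<\Sigma$,
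$$\omega_n<\tilde\omega_n\le\sqrt{\omega_n^2+\omega_p^2}.\tag{2}$$
The constant $4\pi$ is optimal for every $N$. Given $\theta<1$, there are a bounded $v$ (with $w=0$) satisfying our assumption and an index $n$ such that $\tilde\omega_n<\Omega$ and $\tilde\omega_n^2-\omega_n^2>\theta\,\omega_p^2$.

To go beyond the threshold we use the dielectric operator $\varepsilon(z)=1-F^{1/2}\widehat{\chi_0}(z)F^{1/2}$ on $L^2(\mathbb R^3)$.

**Theorem B (forward shift at all frequencies).** For $\operatorname{Im}z>0$, the operator $\varepsilon(z)-1$ is trace class. There is an a.e. unique function $\xi\ge0$ on $(0,\infty)$ such that $\int\xi(\omega)\,\omega^{-1}d\omega<\infty$ and
$$\det\varepsilon(z)=\exp\int_0^\infty\frac{2\omega\,\xi(\omega)}{\omega^2-z^2}\,d\omega.\tag{3}$$
Moreover:

(a) $\xi=\mathcal N_0-\mathcal N_{\rm RPA}$ a.e. on $(0,\Sigma)$.

(b) On the whole half-line, $\xi$ is the limit of differences of pole counts in every Galerkin scheme. Precisely, let $V_1\subset V_2\subset\cdots$ be finite-dimensional subspaces whose union is a form core for $H$ on $\Psi_0^\perp$. In $\chi_0$, replace $H-E_0$ by its compression to $V_d$ and $B$ by $B|_{V_d}$. Let $\xi_d$ be the resulting difference $\mathcal N_0-\mathcal N_{\rm RPA}$ on $(0,\infty)$. Then $\int_I\xi_d\to\int_I\xi$ for every bounded interval $I$.

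(c) $\xi>0$ a.e. on the essential support of the absolutely continuous spectrum of $A$.

(d) The absolutely continuous parts of $C$ and $A^2$ are unitarily equivalent.

Next define
$$E_{\rm x}=\Big\langle\Psi_0,\sum_{i<j}\frac{1}{|x_i-x_j|}\Psi_0\Big\rangle-\frac12\langle\rho,F\rho\rangle,\qquad E_{\rm c}=\frac1{2\pi}\int_0^\infty\operatorname{Tr}\big[\log\varepsilon(iu)+1-\varepsilon(iu)\big]\,du .$$
For a Kohn–Sham Hamiltonian ($w=0$), these are the exact exchange energy and the RPA correlation energy.

**Theorem C (total shift).** The integral defining $E_{\rm c}$ converges absolutely, and as $\Lambda\to\infty$,
$$\int_0^\Lambda\xi(\omega)\,d\omega=\frac{2N}{\pi}\sqrt{2\Lambda}+2(E_{\rm x}+E_{\rm c})+o(1).\tag{4}$$
If $\Sigma=\infty$, as for a confining trap, then $\sum_{\omega_n\le\Lambda}(\tilde\omega_n-\omega_n)$ has the same expansion.

The leading term in (4) depends only on $N$, and no averaging in $\Lambda$ is needed.

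**Corollary D (Rydberg series survive).** If $\Sigma<\infty$, then $\sum_n(\tilde\omega_n-\omega_n)<\infty$. If in addition $\mathcal N_0(\Sigma-t)\sim c\,t^{-\alpha}$ as $t\downarrow0$, with $c>0$ and $\alpha\ge1$, then also $\mathcal N_{\rm RPA}(\Sigma-t)\sim c\,t^{-\alpha}$.

Section 8 applies this to Kohn–Sham potentials with a Coulomb tail.

Besides the Casida representation [2], the proofs use four classical ideas: the $f$-sum rule, the impulse approximation [7], Krein's spectral shift function [8], and Pleijel's contour method [9]. Below, $c$ denotes constants that may depend on $H$.

## 3. The two-sided bound

The operator $F^{1/2}$ is the Fourier multiplier $\sqrt{4\pi}/|k|$. It is injective. By the Hardy–Littlewood–Sobolev inequality it is bounded from $L^1\cap L^2$ to $L^2$ and from $L^2$ to $L^6\subset L^2+L^\infty$. Put $T=F^{1/2}B$, so that $T^*$ maps $L^2$ into $\mathcal K$.

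**Lemma 1.** The operator $G=\sqrt2\,A^{1/2}T^*$ is defined on all of $L^2$, and $\|G\|^2\le\omega_p^2$.

*Proof.* Let $\hat g\in C_c^\infty(\mathbb R^3\setminus\{0\})$, $f=F^{1/2}g$ and $u=\sum_jf(x_j)$. Since $\Psi_0$ is real,
$$|\nabla(u\Psi_0)|^2=|\nabla u|^2\Psi_0^2+\nabla(|u|^2\Psi_0)\cdot\nabla\Psi_0 .$$
Testing $H\Psi_0=E_0\Psi_0$ against $|u|^2\Psi_0$ therefore gives the $f$-sum rule
$$2\|A^{1/2}B^*f\|^2=\int|\nabla u|^2\Psi_0^2=\int\rho\,|\nabla f|^2 .$$
As $\|\nabla f\|_2^2=4\pi\|g\|_2^2$, the right side is at most $\omega_p^2\|g\|_2^2$. Such $g$ are dense in $L^2$ and $A^{1/2}$ is closed, so the lemma follows. ∎

The Casida operator is thus a *bounded* perturbation of $A^2$. For $0\le s\le1$ and $\zeta\in\mathbb C\setminus[\gamma^2,\infty)$, put
$$C_s=A^2+sGG^*,\qquad R_s(\zeta)=(C_s-\zeta)^{-1},\qquad M(\zeta)=G^*R_0(\zeta)G .$$
Then $C=C_1$, and we write $\tilde A=C^{1/2}$. The spectral theorem gives
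$$\widehat{\chi_0}(z)=-2BAR_0(z^2)B^*,\qquad \varepsilon(z)=1+M(z^2).\tag{5}$$
By the resolvent identity, $1+sM$ has inverse $1-sG^*R_sG$, and
$$(1+sM)^{-1}M=G^*R_sG,\qquad R_1=R_0-R_0G(1+M)^{-1}G^*R_0.\tag{6}$$

**Lemma 2.** The poles of $\widehat{\chi_0}$ and $\widehat{\chi^{\rm RPA}}$ in $(0,\Sigma)$, counted with rank, are the eigenvalues of $A$ and $\tilde A$ respectively in that interval, counted with multiplicity. Also, $G^*$ is injective on every eigenspace of $C$.

*Proof.* An eigenvector of $A$ annihilated by $B$ is orthogonal to all $e^{itH}B^*f$. So $B$ is injective on the eigenspaces of $A$. By (5), the residue of $\widehat{\chi_0}$ at $\omega$ is $B\,1_{\{\omega\}}(A)B^*$, whose rank is therefore $\dim\ker(A-\omega)$.

Suppose $C\varphi=\omega^2\varphi$ with $\omega>0$, and $G^*\varphi=0$. Then $A\varphi=\omega\varphi$ and $0=G^*\varphi=\sqrt{2\omega}\,F^{1/2}B\varphi$. Hence $\varphi=0$.

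We now derive the representation of [2] in the form we need. By Gronwall's inequality, the Dyson equation can be transformed for large $\operatorname{Im}z$. Applying $F^{1/2}$ and solving gives
$$\widehat{\chi^{\rm RPA}}=\widehat{\chi_0}+\widehat{\chi_0}F^{1/2}(1+M)^{-1}F^{1/2}\widehat{\chi_0}.$$
The square root is operator monotone, so $A\le\tilde A$ and $W=A^{1/2}\tilde A^{-1/2}$ is bounded. The bounded operator $W\tilde AR_1W^*$ extends $A^{1/2}R_1A^{1/2}$. With $\tilde B=BW$, equations (5) and (6) therefore give
$$\widehat{\chi^{\rm RPA}}(z)=-2\tilde B\tilde A(\tilde A^2-z^2)^{-1}\tilde B^* .$$
Since $C\ge A^2$, the spectrum of $\tilde A$ below $\Sigma$ is discrete. The residue at $\omega\in(0,\Sigma)$ is $\tilde B\,1_{\{\omega\}}(\tilde A)\tilde B^*$. On $\ker(\tilde A-\omega)$ we have $F^{1/2}\tilde B=(2\omega)^{-1/2}G^*$, which is injective. So the residue has rank $\dim\ker(\tilde A-\omega)$. ∎

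*Proof of (2).* Write $\lambda_n(\cdot)$ for the $n$-th min–max value. By Lemma 2,
$$\omega_n^2=\lambda_n(A^2),\qquad \tilde\omega_n^2=\min\{\lambda_n(C),\Sigma^2\}.$$
Lemma 1 gives $A^2\le C\le A^2+\omega_p^2$, which proves the non-strict inequalities.

Suppose $\tilde\omega_n=\omega_n<\Sigma$. In the span of the first $n$ eigenvectors of $C$, choose a unit vector $\varphi$ orthogonal to the first $n-1$ eigenvectors of $A$. Then
$$\omega_n^2\ge\langle\varphi,C\varphi\rangle=\|A\varphi\|^2+\|G^*\varphi\|^2\ge\omega_n^2+\|G^*\varphi\|^2 .$$
Hence $G^*\varphi=0$, and equality in the first step forces $C\varphi=\omega_n^2\varphi$. This contradicts Lemma 2. ∎

## 4. Optimality of the constant

**Step 1: reduction by scaling.** It suffices to find a system with bounded $v$ and $w=0$, and a vector $\varphi\in\mathcal K$, such that
$$\|\varphi\|\le1,\qquad A\varphi=\omega\varphi,\qquad\omega<\Omega,\qquad 2\omega\langle B\varphi,FB\varphi\rangle>\theta\,\omega_p^2.\tag{7}$$

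To see this, replace $v$ by $s^{-2}v(\cdot/s)$. Up to a unitary dilation, $A$ becomes $s^{-2}A$ and $B^*FB$ becomes $s^{-1}B^*FB$. So $C$ becomes $s^{-4}C_s$, while $\omega_p^2$ becomes $s^{-3}\omega_p^2$ and $\Omega$ becomes $s^{-2}\Omega$. The ratio $(\tilde\omega_n^2-\omega_n^2)/\omega_p^2$ for the dilated system is therefore
$$\frac{\lambda_n(C_s)-\lambda_n(C_0)}{s\,\omega_p^2}.$$

Take the largest $n$ with $\omega_n=\omega$. By first-order perturbation theory, $(\lambda_n(C_s)-\lambda_n(C_0))/s$ tends, as $s\downarrow0$, to the largest eigenvalue of the compression of $GG^*$ to $\ker(A-\omega)$. This eigenvalue is at least $\|G^*\varphi\|^2=2\omega\langle B\varphi,FB\varphi\rangle$. So for small $s$ the ratio exceeds $\theta$, and $\lambda_n(C_s)<\Omega^2$.

**Step 2: a one-dimensional well with a flat ground state.** Define the $C^1$ function
$$y_0(t)=\cos t\quad(0\le t\le\pi/4),\qquad y_0(t)=2^{-1/2}e^{\pi/4-t}\quad(t\ge\pi/4).$$
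For $\delta>0$, let $\psi_0\in H^2(\mathbb R)$ be the positive normalized multiple of $y_0(\operatorname{dist}(r,[0,1])/\delta)$. Then $0<\psi_0\le1$, and $\psi_0\to1_{[0,1]}$ in $L^2$ as $\delta\to0$.

The potential $u=\psi_0''/(2\psi_0)$ is bounded, vanishes on $[0,1]$, and equals $1/(2\delta^2)$ outside a compact set. So $h=-\frac12\partial_r^2+u$ has the simple ground state $\psi_0$ at energy $0$, and $\sigma_{\rm ess}(h)=[1/(2\delta^2),\infty)$.

Fix an integer $l\ge1$. Extend $f(r)=\cos(l\pi r)$ continuously from $[0,1]$ to $\mathbb R$ by constants. Then $f\psi_0\in H^2$, its norm tends to $2^{-1/2}$, and $\|(h-l^2\pi^2/2)f\psi_0\|=O(\sqrt\delta)$. Hence, for small $\delta$, $h$ has an eigenvalue $\kappa^2/2$ with $\kappa\to l\pi$ as $\delta\to0$. Let $\psi_1$ be a real normalized eigenfunction.

On either side of $[0,1]$, in the variable $t=\operatorname{dist}(r,[0,1])/\delta$, the function $\psi_1$ is a multiple of the decaying solution of
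$$y''=(y_0''/y_0-\delta^2\kappa^2)\,y,\qquad y(\pi/4)=2^{-1/2}.$$
The coefficient is constant on each side of $\pi/4$. Solving explicitly gives $y(0)=1+O(\delta^2)$, $y'(0)=O(\delta^2)$ and $\|y\|_2=O(1)$.

On $[0,1]$, $\psi_1$ is a sinusoid of frequency $\kappa$. The estimates on $y$ show that $\psi_1'/\psi_1=O(\delta)$ at both endpoints, and that the mass of $\psi_1$ outside $[0,1]$ is $O(\delta)$. With a suitable sign, therefore,
$$\psi_1\to\sqrt2\cos(l\pi r)\,1_{[0,1]}\quad\text{in }L^2\quad(\delta\to0).$$

**Step 3: one particle.** Take $v(r_1,r_2,r_3)=u(r_1)+u(r_2)+u(r_3)$. Then $\Psi_0=\psi_0^{\otimes3}$, $\|\rho\|_\infty\le1$ and $\Omega=1/(2\delta^2)$. Also $\mathcal K=\Psi_0^\perp$, because $\Psi_0>0$.

Let $\varphi=\psi_1\otimes\psi_0\otimes\psi_0$ and $\omega=\kappa^2/2$. As $\delta\to0$,
$$B\varphi=\Psi_0\varphi\to g_l:=\sqrt2\cos(l\pi r_1)1_{[0,1]^3}\quad\text{in }L^1\cap L^2 .$$
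Thus $2\omega\langle B\varphi,FB\varphi\rangle\to l^2\pi^2\langle g_l,Fg_l\rangle$.

We have $\|g_l\|_2=1$, and $\hat g_l$ is a sum of two translates, by $(\pm l\pi,0,0)$, of a fixed $L^2$ function. So the mass of $\hat g_l$ outside $\{|k|\le l\pi+\sqrt l\}$ tends to $0$ as $l\to\infty$. It follows that
$$\liminf_{l\to\infty}l^2\pi^2\langle g_l,Fg_l\rangle\ge4\pi .$$
Choosing $l$ large and then $\delta$ small gives (7).

**Step 4: $N$ particles.** Keep these $l$ and $\delta$. In the coordinate $r_3$ only, replace $u$ by $N$ copies of the well:
$$\frac1{2\delta^2}+\sum_{j=1}^N\Big(u(r_3-jD)-\frac1{2\delta^2}\Big).$$
As $D\to\infty$, the $N$ translates of $\psi_0$ are asymptotically orthonormal quasimodes with energy $0$. Together with the IMS localization formula, this shows that exactly $N$ eigenvalues tend to $0$, while the rest of the spectrum stays above a positive constant. Let $\vartheta_1,\dots,\vartheta_N$ be the corresponding real normalized eigenfunctions. The translates are then $o(1)$-close in $H^2$ to an orthonormal basis of their span.

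For large $D$, the ground state is simple and isolated. It is the Slater determinant of the orbitals $\psi_0\otimes\psi_0\otimes\vartheta_j$. Let $\varphi$ be $N^{-1/2}$ times the sum of the $N$ determinants obtained by changing the first factor of one orbital to $\psi_1$. This is a unit eigenvector with excitation energy $\omega$, and
$$B\varphi=N^{-1/2}\,(\psi_0\psi_1)\otimes\psi_0^2\otimes\sum_j\vartheta_j^2 .$$
Up to $o(1)$ in $L^1\cap L^2$, this is $N^{-1/2}$ times a sum of $N$ distant translates of the function $B\varphi$ of Step 3. So $\langle B\varphi,FB\varphi\rangle$ converges to its value in Step 3. The same holds for $\|\rho\|_\infty$ and $\Omega$.

Projecting $\varphi$ onto $\mathcal K$ does not change $B\varphi$. Thus (7) holds for large $D$, and Theorem A is proved. ∎

## 5. A two-term asymptotic for the reference system

Define the positive measure
$$\nu(I)=\|1_I(A)T^*\|_{\rm HS}^2 .$$

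**Lemma 3.** The measure $\nu$ is locally finite, and as $\Lambda\to\infty$,
$$\nu([0,\Lambda])=\frac{2N}\pi\sqrt{2\Lambda}+2E_{\rm x}+o(1).$$

*Proof.* Let $e_k(x)=e^{ik\cdot x}$ and $\mu_k(I)=\|1_I(A)B^*e_k\|^2$. By Plancherel's theorem,
$$\|T\varphi\|^2=\int\frac{|\langle B^*e_k,\varphi\rangle|^2}{2\pi^2|k|^2}\,dk .$$
Sum this over an orthonormal basis of $\operatorname{ran}1_I(A)$. Write $k=q\hat k$ with $q=|k|$, and let $d\hat k$ be the normalized measure on $S^2$. We obtain
$$\nu(I)=\frac2\pi\int_{S^2}\int_0^\infty\mu_{q\hat k}(I)\,dq\,d\hat k .$$
With $K=\sqrt{2\Lambda}$, it follows that
$$\nu([0,\Lambda])=\frac2\pi\int_{S^2}\int_0^K\mu_{q\hat k}(\mathbb R)\,dq\,d\hat k+\frac2\pi\int_{S^2}\int_{-K}^\infty r_K(t,\hat k)\,dt\,d\hat k,\tag{8}$$
where, for $q=K+t$,
$$r_K(t,\hat k)=\mu_{q\hat k}([0,K^2/2])-1_{\{t\le0\}}\,\mu_{q\hat k}(\mathbb R).$$

*The first term of (8).* We have
$$\mu_k(\mathbb R)=N+\sum_{i\ne j}\langle\Psi_0,e^{ik\cdot(x_j-x_i)}\Psi_0\rangle-\iint e^{ik\cdot(x-y)}\rho(x)\rho(y)\,dx\,dy .$$
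Also,
$$\frac2\pi\int_{S^2}\int_0^Ke^{iq\hat k\cdot x}\,dq\,d\hat k=\frac{2}{\pi|x|}\int_0^{K|x|}\frac{\sin t}{t}\,dt .$$
This tends to $1/|x|$ and is bounded by $c/|x|$. Both Coulomb integrals in $E_{\rm x}$ are finite, by Hardy's inequality and $\rho\in L^1\cap L^\infty$. By dominated convergence, the first term of (8) is $2NK/\pi+2E_{\rm x}+o(1)$.

*A majorant for $r_K$.* Consider $H$ on all of $L^2(\mathbb R^{3N})$, and let $p_j=-i\nabla_j$. A computation with the quadratic form shows that $e^{ik\cdot x_j}$ preserves $D(H)$ and that
$$e^{-ik\cdot x_j}He^{ik\cdot x_j}=H+k\cdot p_j+q^2/2.\tag{9}$$
The spectral measure of $H-E_0$ in the vector $\sum_je^{ik\cdot x_j}\Psi_0$ is $\mu_k+|\int\rho\,e_k|^2\delta_0$. Therefore $\mu_k(\mathbb R)\le N^2$ and
$$\int(\omega-q^2/2)^2\,d\mu_k(\omega)\le\Big\|\sum_je^{ik\cdot x_j}\,k\cdot p_j\Psi_0\Big\|^2\le c\,q^2 .$$
Since $|K^2/2-q^2/2|\ge|t|q/2$, Chebyshev's inequality gives, for both signs of $t$,
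$$|r_K(t,\hat k)|\le\min\{N^2,\,c/t^2\}.\tag{10}$$
This bound is uniform in $K$ and $\hat k$. In particular $\nu$ is locally finite.

*The limit of $r_K$.* We prove the form of the impulse approximation that is needed. Fix $\hat k$ and use the variable $y=(\omega-q^2/2)/q$. By (9), as $q\to\infty$,
$$\int e^{i\tau y}d\mu_k=\sum_{i,j}\Big\langle e^{ik\cdot x_i}\Psi_0,\;e^{ik\cdot x_j}\,e^{i\tau(\hat k\cdot p_j+(H-E_0)/q)}\Psi_0\Big\rangle+o(1).$$
The error is the contribution of the atom at $0$, which vanishes by the Riemann–Lebesgue lemma.

The domain $D(H)$ is dense in $H^1$, so it is a core for $\hat k\cdot p_j$. On this core, $\hat k\cdot p_j+(H-E_0)/q\to\hat k\cdot p_j$. Hence the unitary groups converge strongly [10, Theorems VIII.21 and VIII.25]. The terms with $i\ne j$ then tend to zero, again by Riemann–Lebesgue, and each diagonal term tends to $\langle\Psi_0,e^{i\tau\hat k\cdot p_1}\Psi_0\rangle$.

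By Lévy's continuity theorem, the distribution of $y$ under $\mu_k$ converges weakly to $NJ$, where $J$ is the probability law of $\hat k\cdot p_1$ in the state $\Psi_0$. The law $J$ has no atoms, and it is even because $\Psi_0$ is real.

For fixed $t$ and $q=K+t$, the condition $\omega\le K^2/2$ reads $y\le(K^2-q^2)/(2q)$. This bound tends to $-t$ as $K\to\infty$. Thus
$$r_K(t,\hat k)\to N\big[J((-\infty,-t])-1_{\{t\le0\}}\big].$$
The limit is an odd function of $t\neq0$. By (10) and dominated convergence, the second term of (8) tends to $0$. ∎

Since $\nu$ vanishes on $[0,\gamma)$, Lemma 3 implies
$$\nu([0,\Lambda])\le c\,\Lambda^{1/2},\qquad\int_{(\Lambda,\infty)}\frac{d\nu}{\omega}\le c\,\Lambda^{-1/2}\quad(\Lambda>0),\qquad\lim_{\Lambda\to\infty}\nu((\Lambda,\Lambda+1])=0.\tag{11}$$

## 6. Proof of Theorem B

**Trace class.** By (11), the operator $L=A^{-1/2}T^*$ is Hilbert–Schmidt. So $M(\zeta)=2L^*A^2R_0(\zeta)L$ is holomorphic in trace norm on $\mathbb C\setminus[\gamma^2,\infty)$, and
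$$\operatorname{Tr}M(\zeta)=\int\frac{2\omega\,d\nu(\omega)}{\omega^2-\zeta},\qquad\|M(\zeta)\|_{\rm tr}\le\big\||R_0(\zeta)|^{1/2}G\big\|_{\rm HS}^2=\int\frac{2\omega\,d\nu(\omega)}{|\omega^2-\zeta|}.\tag{12}$$
By (6) at $\zeta=0$, the difference $A^{-2}-C^{-1}$ is nonnegative and trace class. By the Kato–Rosenblum theorem [8, Ch. 6], self-adjoint operators with trace class difference have unitarily equivalent absolutely continuous parts. This proves (d).

**Construction of $\xi$.** We use Krein's theorem in the following form [8, Ch. 8].

> If $X\ge Y\ge0$ are bounded and $X-Y$ is trace class, there is an integrable $\eta\ge0$ supported in $[0,\|X\|]$ such that $\operatorname{Tr}(g(X)-g(Y))=\int g'\eta$ for every $g$ that is smooth near $[0,\|X\|]$.

Apply it with $X=A^{-2}$ and $Y=C^{-1}$, and set $\xi(\omega)=\eta(\omega^{-2})$. Then $\xi\ge0$, and $\xi=0$ on $(0,\gamma)$. The substitution $g(x)=f(x^{-1/2})$ gives
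$$\operatorname{Tr}\big(f(\tilde A)-f(A)\big)=\int_0^\infty f'(\omega)\,\xi(\omega)\,d\omega .\tag{13}$$
This holds for $f\in C_c^\infty(0,\infty)$. It also holds for $f(\omega)=(\omega^2-\zeta)^{-1}$, for which $g(x)=x/(1-\zeta x)$.

For $\zeta\le0$, equations (6) and (13) yield
$$\frac d{d\zeta}\log\det(1+M)=\operatorname{Tr}\big[(1+M)^{-1}G^*R_0^2G\big]=\operatorname{Tr}(R_0-R_1)=\int\frac{2\omega\,\xi(\omega)}{(\omega^2-\zeta)^2}\,d\omega .$$
By (12), $\|M(\zeta)\|_{\rm tr}\to0$ as $\zeta\to-\infty$. Integrating from $-\infty$ and using Tonelli's theorem, we get
$$\int\frac{2\omega\,\xi(\omega)}{\omega^2-\zeta}\,d\omega=\log\det(1+M(\zeta))=\int_0^1\operatorname{Tr}\big[(1+sM(\zeta))^{-1}M(\zeta)\big]\,ds.\tag{14}$$
Taking $\zeta=0$ shows that $\int\xi/\omega<\infty$. By analytic continuation, (14) holds on $\mathbb C\setminus[\gamma^2,\infty)$, which proves (3). Uniqueness follows from Stieltjes inversion.

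**Proof of (a).** For $f\in C_c^\infty(0,\Sigma)$, Lemma 2 shows that the left side of (13) equals $\int f'\,(\mathcal N_0-\mathcal N_{\rm RPA})$. So $\xi-(\mathcal N_0-\mathcal N_{\rm RPA})$ is a.e. constant on $(0,\Sigma)$. It vanishes on $(0,\gamma)$, so the constant is zero.

**Proof of (b).** Let $H_\#=(H-E_0)|_{\Psi_0^\perp}$, and let $A_d$ be the compression of its form to $V_d$. Let $P_d$ and $\Pi_d$ be the orthogonal projections onto $V_d$ and $H_\#^{1/2}V_d$. The form core assumption gives $\Pi_d\to1$ strongly. Substituting $\psi=H_\#^{1/2}\varphi$ in the Galerkin equations gives, for nonreal $z$,
$$T(A_d-z)^{-1}P_dT^*=L^*\big(1-z\,\Pi_dH_\#^{-1}\Pi_d\big)^{-1}\Pi_d\,L .$$
For $z=\pm iu$ with $u>0$, the operator between $L^*$ and $L$ has norm at most $1$ and converges strongly to $(1-zH_\#^{-1})^{-1}$. Since $L$ is Hilbert–Schmidt, the product converges in trace norm. Adding the two signs shows that the Galerkin dielectric operators satisfy $\|\varepsilon_d(iu)-\varepsilon(iu)\|_{\rm tr}\to0$.

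The proof of Lemma 2 applies unchanged to the finite-dimensional system. If $\omega_{n,d}\le\tilde\omega_{n,d}$ are its positive poles, then
$$\log\det\varepsilon_d(iu)=\sum_n\log\frac{\tilde\omega_{n,d}^2+u^2}{\omega_{n,d}^2+u^2}=\int\frac{2\omega\,\xi_d(\omega)}{\omega^2+u^2}\,d\omega .$$
For every $u>0$, this converges to the same integral with $\xi$. By the Stone–Weierstrass theorem, the functions $(\omega^2+1)/(\omega^2+u^2)$ span a dense subspace of $C([0,\infty])$. So the positive measures $2\omega(\omega^2+1)^{-1}\xi_d\,d\omega$ converge weakly to $2\omega(\omega^2+1)^{-1}\xi\,d\omega$. They all vanish below $\inf\sigma(H_\#)>0$, and the limit has no atoms. This proves (b).

**Proof of (c).** For $\operatorname{Im}\zeta>0$ we have $\operatorname{Im}M\ge0$ and
$$\operatorname{Im}\big[(1+sM)^{-1}M\big]=(1+sM)^{-1}(\operatorname{Im}M)(1+sM^*)^{-1}.$$
The trace of this operator is at least $(1+s\|M\|)^{-2}\operatorname{Im}\operatorname{Tr}M$. So (14) gives
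$$\operatorname{Im}\log\det(1+M)\ge\frac{\operatorname{Im}\operatorname{Tr}M}{1+\|M\|}.$$

A resolvent sandwiched between Hilbert–Schmidt operators has boundary values in Hilbert–Schmidt norm almost everywhere [8, Ch. 6, §1]. Since $M=2L^*L+2\zeta L^*R_0L$, the limit $M(\omega^2+i0)$ exists for a.e. $\omega$. Fatou's theorem on boundary values, applied to (12) and (14), now gives
$$\xi(\omega)\ge\frac{\nu'(\omega)}{1+\|M(\omega^2+i0)\|}\qquad\text{for a.e. }\omega>0,$$
where $\nu'$ is the density of the absolutely continuous part of $\nu$.

Finally, $\nu(I)=0$ if and only if $B\,1_I(A)=0$. By the definition of $\mathcal K$, this holds if and only if $1_I(A)=0$. Hence $\{\nu'>0\}$ is an essential support of the absolutely continuous spectrum of $A$. ∎

## 7. Proof of Theorem C

Let $m=\xi\,d\omega-\nu$. This measure is supported in $[\gamma,\infty)$ and satisfies $\int\omega^{-1}d|m|<\infty$. By Lemma 3, formula (4) is equivalent to $m([0,\Lambda])\to2E_{\rm c}$.

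Define
$$\ell(z)=\int\Big(\frac1{\omega-z}+\frac1{\omega+z}\Big)\,dm(\omega).$$
This function is holomorphic in the upper half-plane and near $0$. By (12) and (14), with $M=M(z^2)$,
$$\ell(z)=\log\det(1+M)-\operatorname{Tr}M=-\int_0^1s\operatorname{Tr}\big[(1+sM)^{-1}M^2\big]\,ds .$$

**Step 1: decay of $\ell$.** Let $\operatorname{Re}z\ge0$ and $y=\operatorname{Im}z>0$. For $\omega\ge0$ we have $|\omega-z|\ge y$ and $|\omega+z|\ge\max\{\omega,|z|\}$. Lemma 1 and (6) give
$$\|(1+sM)^{-1}M\|=\|G^*R_s(z^2)G\|\le\frac{\omega_p^2}{y|z|}.$$
By (11) and (12),
$$\|M\|_{\rm tr}\le2\int\frac{d\nu}{|\omega-z|}\le\frac{2\nu([0,2|z|])}{y}+4\int_{\omega>2|z|}\frac{d\nu}\omega\le\frac{c\,|z|^{1/2}}y .$$
Therefore
$$|\ell(z)|\le c\,|z|^{-1/2}y^{-2}.\tag{15}$$
In particular, $E_{\rm c}=\frac1{2\pi}\int_0^\infty\ell(iu)\,du$ converges absolutely.

**Step 2: a contour integral.** Let $\Phi=\int_0^{\Lambda+i}\ell(z)\,dz$, taken along the straight segment. Deform the path into $0\to iY\to\Lambda+iY\to\Lambda+i$ and let $Y\to\infty$. By (15),
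$$\Phi=i\int_0^\infty\ell(iu)\,du-i\int_1^\infty\ell(\Lambda+iy)\,dy=2\pi iE_{\rm c}+O(\Lambda^{-1/2}).\tag{16}$$
On the other hand, Fubini's theorem gives
$$\operatorname{Im}\Phi=\int\big[\operatorname{arccot}(\omega-\Lambda)+\operatorname{arccot}(\omega+\Lambda)\big]\,dm(\omega),$$
where $\operatorname{arccot}$ takes values in $(0,\pi)$.

**Step 3: the sharp cutoff.** Put
$$p(t)=\frac1{1+t^2},\qquad e(t)=\operatorname{arccot}t-\pi1_{\{t\le0\}}-t\,p(t).$$
The function $e$ is bounded and is $O(|t|^{-3})$ at infinity, so $|e|\le c\,p$. By construction,
$$\operatorname{Im}\Phi-\pi\,m([0,\Lambda])-\operatorname{Re}\ell(\Lambda+i)=\int\big[e(\omega-\Lambda)+e(\omega+\Lambda)\big]\,dm(\omega).\tag{17}$$
Since $p(\omega+\Lambda)\le p(\omega-\Lambda)$, the right side is bounded in absolute value by $c\int p(\omega-\Lambda)\,d|m|$.

Now we use the forward shift at all frequencies. Because $\xi\ge0$, we have $|m|\le m+2\nu$. Hence
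$$\int p(\omega-\Lambda)\,d|m|\le\operatorname{Im}\ell(\Lambda+i)+\int p(\omega+\Lambda)\,dm+2\int p(\omega-\Lambda)\,d\nu .$$
As $\Lambda\to\infty$, the first term tends to $0$ by (15), and the second by dominated convergence. The third is at most $c\sum_{j\ge0}p(j-\Lambda)\,\nu((j,j+1])$, which tends to $0$ by (11).

So the right side of (17) tends to $0$. Combining (15), (16) and (17) gives $m([0,\Lambda])\to2E_{\rm c}$, which proves (4).

**Step 4: discrete spectrum.** If $\Sigma=\infty$, then $\xi=\sum_n1_{(\omega_n,\tilde\omega_n]}$ a.e. by Theorem B(a). By (2),
$$\int_0^\Lambda\xi\;\le\sum_{\omega_n\le\Lambda}(\tilde\omega_n-\omega_n)\le\int_0^{\sqrt{\Lambda^2+\omega_p^2}}\xi .$$
By (4), the two outer terms differ by $o(1)$. ∎

## 8. Rydberg series

*Proof of Corollary D.* By Theorem B, $\sum_n(\tilde\omega_n-\omega_n)=\int_0^\Sigma\xi<\infty$.

Fix $\delta>0$ and average $\mathcal N_{\rm RPA}=\mathcal N_0-\xi$ over $[\Sigma-(1+\delta)t,\,\Sigma-t]$. Both counting functions are nondecreasing, so
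$$\mathcal N_0(\Sigma-t)\ge\mathcal N_{\rm RPA}(\Sigma-t)\ge\mathcal N_0\big(\Sigma-(1+\delta)t\big)-\frac1{\delta t}\int_{\Sigma-(1+\delta)t}^\Sigma\xi .$$
The last term is $o(1/t)$, hence $o(t^{-\alpha})$. Multiply by $t^\alpha$, let $t\downarrow0$, and then let $\delta\downarrow0$. ∎

**Example.** Let $w=0$ and $v\in L^2+L^\infty$, with $|x|v(x)\to-Z<0$ at infinity. Let $(\epsilon_a,\phi_a)$ be the negative eigenvalues and real eigenfunctions of $h=-\frac12\Delta+v$. Assume that the highest occupied level $\epsilon_N$ is simple. Then $\Omega=-\epsilon_N$.

The poles of $\widehat{\chi_0}$ in $(0,\Omega)$ lie at the gaps $\epsilon_a-\epsilon_i$ with $i\le N<a$. The range of each residue is spanned by the corresponding products $\phi_i\phi_a$ [1, Appendix B]. Only finitely many such gaps below $\Omega$ have $i<N$. By unique continuation [11], an eigenfunction of $h$ cannot vanish on an open set, so multiplication by $\phi_N$ is injective on each eigenspace. Hence
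$$\mathcal N_0(\Omega-t)=\#\{a:\epsilon_a<-t\}+O(1).$$

For each small $\delta>0$, the operator $h$ lies between the hydrogenic operators $-\frac{1\mp\delta}2\Delta-\frac{Z\pm\delta}{|x|}$, up to operators with finitely many negative eigenvalues. Counting hydrogenic levels gives $\mathcal N_0(\Omega-t)\sim\frac13Z^3(2t)^{-3/2}$. In particular $\Sigma=\Omega$, and Corollary D yields
$$\mathcal N_{\rm RPA}(\Omega-t)\sim\frac{Z^3}{3\,(2t)^{3/2}}\qquad(t\downarrow0).$$
Inequality (1) alone would allow this whole series to be pushed into the continuum.
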